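\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage{fullpage}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\eps}{\epsilon}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ox}{\otimes}
\newcommand{\vf}{\varphi}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{\bf Renormalization with the fewest\\ nested subtractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The triangular matrix formulas for counterterms nest the subtraction
map $L$ times at $L$ loops. We determine the least possible nesting.
For formulas valid for arbitrary amplitudes, it equals the derived
length of the underlying Lie algebra; in the $\phi^4_4$ model this is
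$\lfloor\log_2(4L/3)\rfloor$ for $L\geq2$. For local Feynman rules in
minimal subtraction, two levels of nesting suffice at every loop order,
and one suffices only in the abelian case.
\end{abstract}

\noindent
PACS Classification: 11.10.Gh, 02.10.Hh, 02.10.Ox, 02.20.Sv

\section{Introduction}

Perturbative renormalization is a Birkhoff decomposition, as Connes and
Kreimer showed~\cite{CKI}. Ebrahimi-Fard, Gracia-Bond\'{\i}a, Guo and
V\'arilly turned it into a factorization of triangular matrices, with
closed formulas for both factors~\cite{EGGV,EG}. Those formulas use
only sums, products and the subtraction map~$K$. Like Bogoliubov's
recursion, they nest $K$ to depth~$L$ at $L$~loops. The Rota--Baxter
identity can undo some of this nesting. Here we find out exactly how
much.

Several other solutions of the factorization problem are known: the
Baker--Campbell--Hausdorff recursion~\cite{EGK}, the noncommutative
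Bohnenblust--Spitzer identity~\cite{EMP}, the exponential
method~\cite{EP} and the quasi-shuffle formulas~\cite{MP}. As written,
their depth also grows linearly with~$L$. The best depth we know of is
implicit in Ebrahimi-Fard and Manchon's version~\cite{EMFer} of Fer's
expansion~\cite{Fer}. Each of its steps doubles the order at the price
of one matrix subtraction, which gives depth
$\lfloor\log_2L\rfloor+1$. We know of no earlier lower bound.

We prove three theorems. The first describes all the ways in which the
subtractions in a formula for the counterterms can be distributed among
levels of nesting. In particular it gives the least depth and the least
number of subtractions, for a whole matrix or for a single graph. The
second evaluates the least depth for the $\phi^4_4$ model at all loop
orders. Both concern formulas that, like those just cited, hold for
arbitrary amplitudes. The third shows that for \textit{local} rules in
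dimensional regularization the depth drops to two, whatever the number
of loops.

Section~2 fixes what counts as a formula. Section~3 gives the optimal
recipe and states the first theorem. In Section~4 we apply it to the
$\phi^4_4$ model and compare with the table in~\cite{EGGV}. Section~5
deals with local rules. The lower bounds of Sections 3 and~4 are proved
in Sections 6 and~7, and we end with the limits of these results.

\section{Formulas as schedules of subtractions}

Let $V=V_-\oplus V_+$ be a commutative complex algebra, split into two
subalgebras, with $1\in V_+$. Write $K$ and $K_+=\id-K$ for the
projectors on $V_-$ and~$V_+$. They obey the Rota--Baxter identity
\begin{equation}
K[u]\,K[v]=K\bigl[uK[v]+K[u]v-uv\bigr].
\label{eq:RB}
\end{equation}
In the MS scheme $V$ consists of Laurent series in~$\eps$ and $K$ takes
the pole part. Both projectors act on matrices entry by entry. A
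unipotent upper triangular matrix over~$V$ factorizes uniquely as
$\vf=\vf_+\vf_-^{-1}$, with unipotent upper triangular factors such
that $\vf_+$ has entries in~$V_+$ and $\vf_--1$ has entries in~$V_-$.
The solution given in~\cite{EGGV} is
\begin{equation}
\vf_-=1-K[\vf-1]+K\bigl[(\vf-1)K[\vf-1]\bigr]-\cdots .
\label{eq:old}
\end{equation}

The entries of a Feynman rule matrix are not independent. To take this
into account, fix a Lie algebra~$\g$ of strictly upper triangular
complex $N\times N$ matrices, and let $\vf$ range over the group
$$
G(V)=\exp(\g\ox V).
$$
In field theory $\C^N$ has a basis of graphs $\ket\Ga$, closed under
taking cographs and containing the empty graph~$\ket\emptyset$. For each
superficially divergent one-particle irreducible (1PI) graph~$\gamma$,
put
$$
Z_\gamma\ket\Ga=\sum_{\gamma'\subseteq\Ga,\ \gamma'\simeq\gamma}
\ket{\Ga/\gamma'},\qquad \Ga/\Ga:=\emptyset.
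$$
These elimination operators~\cite{CKelim} represent the infinitesimal
characters of the Hopf algebra of graphs, so they span a Lie
algebra~$\g$. Since the characters are the exponentials of the
infinitesimal characters~\cite{CKI}, $G(V)$ is precisely the set of
matrices of~\cite{EGGV} obtained by giving each~$\gamma$ an arbitrary
amplitude in~$V$. The counterterm of~$\Ga$ is
$C(\Ga)=\bra\emptyset\vf_-\ket\Ga$. A matrix has \textit{degree}~$p$ if
it lowers the loop number by~$p$; thus the degree of~$Z_\gamma$ is the
loop number of~$\gamma$.

Now regard the entries of $\vf$ as $V$-valued functions on~$G(V)$, and
let $A_0$ be the algebra of polynomials in them, with complex
coefficients. A \textit{schedule of type} $(m_1,\dots,m_d)$ is a tower
of algebras
$$
A_0\subseteq A_1\subseteq\dots\subseteq A_d,
$$
where $A_k$ is obtained from $A_{k-1}$ by adjoining at most $m_k$
elements $K[u]$ with $u\in A_{k-1}$. We say that it has $d$
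\textit{rounds}, and that it \textit{computes} the elements of~$A_d$.
A quantity can be computed in $d$ rounds exactly when it has a formula
in which $K$ and~$K_+$ are nested at most $d$ deep. Products, inverses,
logarithms and exponentials of our matrices are polynomial operations,
and cost nothing. In particular $\vf_+=\vf\vf_-$ costs the same
as~$\vf_-$.

As in \eqref{eq:old}, the regulator may not appear explicitly. This
restriction is what gives a formula a meaning in every scheme. Without
it, the coefficient of $\eps^n$ in~$u$ would be available in one round,
as $\eps K[\eps^{-n-1}u]-K[\eps^{-n}u]$.

\section{Finding the best schedule}

By a \textit{chain of type} $(m_1,\dots,m_d)$ we mean a sequence of Lie
subalgebras with
\begin{equation}
\g=\g_0\supseteq\g_1\supseteq\dots\supseteq\g_d,\qquad
[\g_{k-1},\g_{k-1}]\subseteq\g_k,\qquad
\dim\g_{k-1}/\g_k\leq m_k.
\label{eq:chain}
\end{equation}
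The main example is the derived series, $\g^{(0)}=\g$ and
$\g^{(k)}=[\g^{(k-1)},\g^{(k-1)}]$. Every chain satisfies
$\g_k\supseteq\g^{(k)}$. The least $d$ with $\g^{(d)}=0$ is the
\textit{derived length} of~$\g$.

Each chain yields a recipe. Let $\pi_k$ project $\g_{k-1}$ along $\g_k$
onto some complement. Starting from $\chi_0=\vf$, put
\begin{equation}
X_k=\pi_k\log\chi_{k-1},\qquad
\chi_k=e^{-K_+[X_k]}\,\chi_{k-1}\,e^{-K[X_k]}.
\label{eq:step}
\end{equation}
For the derived series the projections may be omitted, at the cost of
some redundant subtractions. This is Fer's idea of peeling off
exponentials~\cite{Fer,EMFer}, arranged so as to stay inside the group,
as in~\cite{EP}. For abelian~$\g$ it reduces to Spitzer's
identity~\cite{Spitzer,EGK}.

\begin{proposition}
\label{pr:recipe}
On every vector of $\C^N$ annihilated by $\g_d$,
\begin{equation}
\vf_-=e^{-K[X_1]}\cdots e^{-K[X_d]},\qquad
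\vf_+=e^{K_+[X_1]}\cdots e^{K_+[X_d]}.
\label{eq:recipe}
\end{equation}
The right hand sides are computed by a schedule of type
$(m_1,\dots,m_d)$.
\end{proposition}

\begin{proof}
Suppose $\log\chi_{k-1}\in\g_{k-1}\ox V$. By the
Baker--Campbell--Hausdorff formula, $\log\chi_k$ equals
$\log\chi_{k-1}-X_k$ modulo $[\g_{k-1},\g_{k-1}]\ox V$, so it lies in
$\g_k\ox V$. The step requires one subtraction for each coordinate
of~$X_k$, hence at most~$m_k$.

Call the two products in \eqref{eq:recipe} $M$ and~$P$. Then
$\vf=P\chi_dM^{-1}$, the entries of~$P$ lie in~$V_+$, and those of $M-1$
lie in~$V_-$. If $\g_d=0$, uniqueness gives $M=\vf_-$ and $P=\vf_+$.
Applied to the derived series, this shows that the Birkhoff factors of
an element of $G(V)$ lie in~$G(V)$. In general, then, the factors of
$\chi_d$ lie in $\exp(\g_d\ox V)$, and so fix the vectors annihilated
by~$\g_d$. Since $\vf_-=M(\chi_d)_-$ and $\vf_+=P(\chi_d)_+$, we are
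done.
\end{proof}

Our first theorem says that no formula does better than these.

\begin{theorem}
\label{th:main}
Let $W\subseteq\C^N$ be a subspace. The following are equivalent.
\begin{enumerate}
\item[\rm(i)] One schedule of type $(m_1,\dots,m_d)$ computes the
components of $\vf_-w$, for all $w\in W$, in every scheme $(V,K)$.
\item[\rm(ii)] Some schedule of that type does so in the MS scheme.
\item[\rm(iii)] There is a chain of that type with $\g_dW=0$.
\end{enumerate}
For $W=\C\ket\Ga$, it is enough in {\rm(ii)} to compute the single
component $C(\Ga)$.
\end{theorem}

Proposition~\ref{pr:recipe} shows that (iii) implies~(i), and (i)
contains~(ii). The remaining implication is proved in Section~7.

For the whole matrix, it follows that \textit{the least depth is the
derived length of~$\g$, and the least number of scalar subtractions is
$\dim\g$}. The derived series attains both minima at once. For a single
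counterterm $C(\Ga)$, the least depth is the first~$d$ with
$\g^{(d)}\ket\Ga=0$, and the least number of subtractions is
$\dim\g\ket\Ga$. For the last assertion, recall that any subalgebra of a
nilpotent Lie algebra, here the annihilator of $\ket\Ga$, ends a chain
whose steps have codimension one.

At $L$ loops, $\g^{(k)}$ lives in degrees at least $2^k$, so the depth
never exceeds $\lfloor\log_2L\rfloor+1$. For the algebra of all strictly
upper triangular matrices, $\g^{(k)}$ is spanned by the matrix units
$E_{ij}$ with $j-i\geq2^k$. Hence the general unipotent matrix, for which
\eqref{eq:old} has depth $N-1$, requires exactly $\lceil\log_2N\rceil$
rounds.

Another example is the group of substitutions
$g\mapsto g+a_1g^2+\dots+a_Lg^{L+1}$ of a coupling constant, modulo
$g^{L+2}$. Its Lie algebra has the basis $e_1,\dots,e_L$, with
$[e_m,e_n]=(n-m)e_{m+n}$ and $e_n=0$ for $n>L$. Here $\g^{(k)}$ is
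spanned by the $e_n$ with $n\geq2^{k+1}-1$, and the least depth is
$\lfloor\log_2(L+1)\rfloor$.

\section{Counting rounds in the $\phi^4_4$ model}

As basis we take the empty graph and the tadpole-free 1PI four-point
graphs with at most $L$ loops. The conventions are those of the example
in~\cite{EGGV}: legs are unlabelled, a two-point subgraph is shrunk into
a line, and cographs with tadpoles are dropped. Graphs with a cut vertex
are independent generators, as in the Hopf algebra.

We keep the numbering of~\cite{EGGV} and describe a graph by its lines.
The symbol $(ij)^n$ means $n$ lines between the vertices $i$ and~$j$,
and legs bring every valence up to four.
$$
\begin{array}{ll@{\qquad}ll}
\Ga_2: & (12)^2         & \Ga_7:    & (12)(13)(24)(34)^3 \\
\Ga_3: & (12)^2(23)^2   & \Ga_{10}: & (12)^2(13)(24)(34)^2 \\
\Ga_4: & (12)(13)(23)^2 & \Ga_{11}: & (12)(13)(23)(24)(34)^2 \\
\Sigma:& (12)^3         & \Ga_{12}: & (13)(14)(23)(24)(34)^2
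\end{array}
$$

\begin{theorem}
\label{th:phi4}
For $L\geq2$, the least depth of a formula for the $L$-loop counterterm
matrix of the $\phi^4_4$ model, valid for arbitrary amplitudes, is
$\lfloor\log_2(4L/3)\rfloor$.
\end{theorem}

By Theorem~\ref{th:main}, this amounts to saying that for $k\geq1$ we
have $\g^{(k)}=0$ if and only if $L<3\cdot2^{k-1}$. One direction is
easy. The only one-loop graph is~$\Ga_2$, so $\g^{(1)}$ lives in degrees
at least~$3$, and $\g^{(k)}$ in degrees at least $3\cdot2^{k-1}$. The
other direction is proved in Section~7.

Up to five loops the recipe fits on one line. Let $X=\log\vf$ and
$\chi=e^{-K_+[X]}\vf\,e^{-K[X]}$. Since $\chi-1$ starts in degree three,
its square vanishes, and
$$
\vf_-=e^{-K[X]}\,\bigl(1-K[\chi]\bigr),\qquad
\vf_+=e^{K_+[X]}\,K_+[\chi].
$$

The three-loop table in~\cite{EGGV} has two counterterms of depth three,
those of $\Ga_{11}$ and~$\Ga_{12}$. On the span of
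$\emptyset,\Ga_2,\Ga_4,\Ga_{11}$ all the $Z_\gamma$ commute, so one round
is enough for the former. Letting each graph stand for its amplitude,
\begin{align*}
C(\Ga_{11})&=-K\bigl[\Ga_{11}-\Ga_2\Ga_4+\tfrac13\Ga_2^3\bigr]
+K[\Ga_2]\,K\bigl[\Ga_4-\tfrac12\Ga_2^2\bigr]-\tfrac16K[\Ga_2]^3,
\\
C(\Ga_{12})&=-K\Bigl[\Ga_{12}-\Ga_3K[\Ga_2]
-2\Ga_2K\bigl[\Ga_4-\tfrac12\Ga_2^2\bigr]+\Ga_2K[\Ga_2]^2\Bigr].
\end{align*}
Both agree with that table, by \eqref{eq:RB}, on putting $\Ga_3=\Ga_2^2$
as is done there. To see that the second cannot be improved, write $Z_i$
for $Z_{\Ga_i}$. The only nonzero actions of $Z_2,Z_3,Z_4,Z_\Sigma$ on
$\Ga_7,\Ga_{10},\Ga_{12}$ are
\begin{equation}
Z_\Sigma\ket{\Ga_7}=\ket{\Ga_2},\quad
Z_2\ket{\Ga_{10}}=2\ket{\Ga_4},\quad
Z_2\ket{\Ga_{12}}=\ket{\Ga_3},\quad
Z_4\ket{\Ga_{12}}=2\ket{\Ga_2}.
\label{eq:actions}
\end{equation}
Thus $[Z_2,Z_4]\ket{\Ga_{12}}\neq0$ and $\dim\g\ket{\Ga_{12}}=3$: two
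rounds and three subtractions are needed.

The depths of the various formulas compare as follows. The last row
anticipates the next section.
$$
\begin{array}{l|cccccc}
\text{loops} & 2 & 3 & 5 & 6 & 11 & 12 \\ \hline
\text{matrix formula of \cite{EGGV}} & 2 & 3 & 5 & 6 & 11 & 12 \\
\text{Fer product of \cite{EMFer}} & 2 & 2 & 3 & 3 & 4 & 4 \\
\text{optimum, arbitrary amplitudes} & 1 & 2 & 2 & 3 & 3 & 4 \\
\text{optimum, local rules} & 1 & 2 & 2 & 2 & 2 & 2
\end{array}
$$

\section{Local counterterms in two rounds}

In this section we work in the MS scheme, and $\g$ is any Lie algebra
spanned by matrices of positive degrees. A change of the unit of mass
replaces $\vf$ by $\vf_t$, obtained on multiplying the part of
degree~$p$ by $e^{pt\eps}$. The rule $\vf$ is \textit{local} if
$(\vf_t)_-$ does not depend on~$t$. The Feynman rules of renormalizable
theories have this property~\cite{CKII}.

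\begin{theorem}
\label{th:local}
At any loop order there is a schedule with two rounds that computes
$\vf_-$ and~$\vf_+$ for all local $\vf\in G(V)$. There is such a
schedule with one round if and only if $\g$ is abelian.
\end{theorem}

We first recall the known consequences of locality
\cite{tHooft,CKII,EMmatrix,EGP}, in the form we need. Let $D$ be the
derivation that multiplies matrices of degree~$p$ by~$p$, and put
$$
y=(D\vf)\vf^{-1},\qquad b=-\vf_-^{-1}D\vf_-.
$$
The entries of~$y$ are polynomials in those of~$\vf$. Conversely, any
$y\in\g\ox V$ comes from exactly one $\vf=e^X\in G(V)$, which is
polynomial in~$y$: solve $\sum_{n\geq0}(\ad X)^nDX/(n+1)!=y$ degree by
degree.

\textit{The rule $\vf$ is local if and only if $y$ has at most simple
poles.} Indeed, $d\vf_t/dt=\eps y_t\vf_t$, where $y_t$ is $y$ rescaled in
the same way. If $\vf$ is local, then
$\vf_t\vf^{-1}=(\vf_t)_+\vf_+^{-1}$ has no poles, and neither has its
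derivative $\eps y$ at $t=0$. If $\eps y$ has no poles, the terminating
Picard iteration shows that $\vf_t\vf^{-1}$ has none, and so
$\vf_t=(\vf_t\vf^{-1}\vf_+)\vf_-^{-1}$ is the Birkhoff decomposition
of~$\vf_t$.

Applying $D$ to $\vf_+=\vf\vf_-$ gives
$\vf_+^{-1}y\vf_+=\vf_+^{-1}D\vf_++b$, whence
\begin{equation}
b=K[\vf_+^{-1}y\vf_+].
\label{eq:b}
\end{equation}
So for a local rule $b$ is a pure simple pole; its residue is the matrix
beta function. Its homogeneous parts $b_p$ determine the counterterms
without further subtraction, since $D\vf_-=-\vf_-b$ gives
\begin{equation}
\vf_-=1+\sum_{k\geq1}\sum_{p_1,\dots,p_k\geq1}
\frac{(-1)^k\,b_{p_1}\cdots b_{p_k}}
{p_1(p_1+p_2)\cdots(p_1+\dots+p_k)}.
\label{eq:scatter}
\end{equation}

The difficulty is that \eqref{eq:b} contains $\vf_+$, and with it all
the nesting. The following lemma removes it. We write $u^{[n]}$ for the
coefficient of $\eps^n$ in~$u$, and $u_B=\prod_{i\in B}u_i$.

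\begin{lemma}
\label{lm:flat}
Let $n_1,\dots,n_m\geq-1$ be integers with sum $-1$. For series
$u_1,\dots,u_m$ with at most simple poles, the quantity
$\eps^{-1}u_1^{[n_1]}\cdots u_m^{[n_m]}$ is a linear combination, with
rational coefficients independent of the~$u_i$, of the expressions
\begin{equation}
K\bigl[K[u_j]\,K_+[u_{B_1}]\cdots K_+[u_{B_r}]\bigr],
\label{eq:flat}
\end{equation}
where $\{j\},B_1,\dots,B_r$ is a partition of $\{1,\dots,m\}$.
\end{lemma}

\begin{proof}
Encode $\eps^{-1}\prod u_i^{[n_i]}$ by the monomial $\prod z_i^{n_i+1}$,
of degree $m-1$ in $m$ variables. Let $h_k(B)$ be the sum of all
monomials of degree~$k$ in the variables $z_i$, $i\in B$, and let
$p_k(B)=\sum_{i\in B}z_i^k$. Since $K[u_j]$ is a simple pole, only the
constant term of each $u_{B_s}$ contributes to~\eqref{eq:flat}. That
expression is therefore encoded by
$$
h_{k_1}(B_1)\cdots h_{k_r}(B_r),\qquad k_s=|B_s|.
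$$
We must show that the rational span $H$ of these products contains every
monomial of degree $m-1$.

We use downward induction on the number $r$ of distinct variables in the
monomial. There are no such monomials with $r\geq m$. Suppose $H$
contains all those with more than $r$ variables, and fix positive
integers with $k_1+\dots+k_r=m-1$. We claim that for $0\leq q\leq r$,
\begin{equation}
z_{i_1}^{k_1}\cdots z_{i_q}^{k_q}\;
p_{k_{q+1}}(B_{q+1})\cdots p_{k_r}(B_r)\in H
\label{eq:claim}
\end{equation}
whenever $\{i_1\},\dots,\{i_q\},B_{q+1},\dots,B_r$ are disjoint and
$|B_s|=k_s$. For $q=0$ this holds because $\prod h_{k_s}(B_s)$ and
$\prod p_{k_s}(B_s)$ differ by monomials with more than $r$ variables.

Assume the claim for $q-1$. The number of indices outside
$\{i_1,\dots,i_{q-1}\}\cup B_{q+1}\cup\dots\cup B_r$ is
$1+k_1+\dots+k_q-(q-1)\geq k_q+1$. Choose among them a set $E$ of $k+1$
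indices containing~$i_q$, where $k=k_q$. Then
$$
z_{i_q}^{k}=\frac1k\sum_{l\in E}p_k(E\setminus\{l\})
-p_k(E\setminus\{i_q\}),
$$
and each set $E\setminus\{l\}$ is an admissible choice of~$B_q$. This
proves \eqref{eq:claim} for~$q$. The case $q=r$ completes the induction.
\end{proof}

The proof is an algorithm. For instance, with
$\{u,v\}=K_+[uv]-K_+[u]K_+[v]$, it gives
$$
\eps^{-1}u^{[1]}v^{[-1]}w^{[-1]}
=\tfrac12K\bigl[K[w]\{u,v\}+K[v]\{u,w\}-K[u]\{v,w\}\bigr].
$$

\begin{proof}[Proof of Theorem~\ref{th:local}]
By \eqref{eq:old}, each entry of~$b$ is a fixed linear combination of
expressions formed from entries $u_1,\dots,u_m$ of~$y$, possibly
repeated, by products and~$K$. Any such expression equals
$$
\sum_{n_1,\dots,n_m\geq-1}F(n_1,\dots,n_m)\,
u_1^{[n_1]}\cdots u_m^{[n_m]}\,\eps^{n_1+\dots+n_m},
$$
where $F$ takes the values $0$ and~$1$ and does not depend on the~$u_i$.
As $b$ is a pure simple pole, we may discard all terms except the
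finitely many with $\sum n_i=-1$. By Lemma~\ref{lm:flat}, each entry
of~$b$ is then a fixed linear combination of expressions
\eqref{eq:flat}. These take two rounds, and \eqref{eq:scatter}
gives~$\vf_-$.

If $\g$ is abelian, Proposition~\ref{pr:recipe} needs one round.
Otherwise choose $Z,Z'\in\g$, of degrees $p$ and~$p'$, with
$[Z,Z']\neq0$. Consider the local rules with $y=uZ+vZ'$, where $u$
and~$v$ have at most simple poles. If one round computed $\vf_-$, it
would compute~$b$. The part of any entry of~$b$ that is bilinear in
$u,v$ would then be a combination of
$$
uv,\quad K[uv],\quad uK[v],\quad K[u]v,\quad K[u]K[v].
$$
At $u=\eps^m$, $v=\eps^n$, each of these takes a value
$F(m,n)\eps^{m+n}$ with
\begin{equation}
F(-1,0)-F(-1,1)-F(0,-1)+F(1,-1)=0.
\label{eq:test}
\end{equation}
On the other hand, $\vf_+=1+D^{-1}K_+[y]+O(y^2)$. So by \eqref{eq:b} the
bilinear part of~$b$ is
$$
\Bigl(\frac1{p'}K\bigl[uK_+[v]\bigr]-\frac1pK\bigl[vK_+[u]\bigr]\Bigr)
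[Z,Z'].
$$
For the scalar factor here, the left hand side of \eqref{eq:test} is
$1/p'+1/p\neq0$, a contradiction.
\end{proof}

\section{A closer look at nested pole parts}

We return to arbitrary amplitudes in the MS scheme. Let $Y_1,\dots,Y_r$
be a basis of~$\g$, and write $\vf=\exp\sum x_iY_i$. Let $U$ be the
smallest unital algebra of functions $V^r\to V$ that contains the~$x_i$
and is closed under~$K$. It contains every schedule, and it splits as
$U=U_-\oplus U_+$, with $U_-=K[U]$ and $U_+=K_+[U]$.

For a word $w=(a_1,\dots,a_n)$ whose letters are nonconstant monomials
in the~$x_i$, put
$$
I(w)=K\bigl[a_1K[a_2\cdots K[a_n]\cdots]\bigr],\qquad I(\emptyset)=1.
$$
Repeated use of \eqref{eq:RB} expands $I(w)I(w')$ as a sum over the
interlacings of $w$ and~$w'$, in which a letter of~$w$ may also be
multiplied with a letter of~$w'$, at the cost of a sign. This is the
quasi-shuffle rule of free commutative Rota--Baxter
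algebras~\cite{Cartier,GK}. We need to know that the pole part obeys no
further relations. The question reduces to one about polyhedral cones,
of the kind studied in~\cite{MNT,Early}; we include a direct proof.

\begin{lemma}
\label{lm:basis}
The functions $aI(w)$, with $a$ any monomial and $w$ any word, form a
basis of~$U$.
\end{lemma}

\begin{proof}
Their span is closed under products. It is closed under~$K$ as well,
since $K[1]=0$, $K[I(w)]=I(w)$ for $w\neq\emptyset$, and
$K[aI(w)]=I(a,w)$ for $a\neq1$.

Suppose there is a nontrivial relation. Pick one of its terms, of total
degree $d_i$ in~$x_i$, and disjoint sets $E_i$ of sizes~$d_i$, with
union~$E$. Substitute $x_i=\sum_{s\in E_i}t_s\eps^{n_s}$, with
$t_s\in\C$ and $n_s\in\mathbb Z$, and extract the coefficient of
$\prod_{s\in E}t_s$. Write $n_S=\sum_{s\in S}n_s$, and let $\theta(S)$
be $1$ if $n_S<0$ and $0$ otherwise. A term $a_0I(a_1,\dots,a_k)$ of the
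chosen multidegree contributes a positive multiple of
$$
\eps^{n_E}\sum_{(B_0,\dots,B_k)}\ \prod_{j=1}^k
\theta(B_j\cup\dots\cup B_k).
$$
The sum is over ordered partitions of~$E$, with $B_0$ possibly empty, in
which $|B_j\cap E_i|$ is the exponent of $x_i$ in~$a_j$. Other
multidegrees contribute nothing. The nested family of sets
$B_j\cup\dots\cup B_k$ determines the partition, and hence the term. We
thus get a nontrivial relation
\begin{equation}
\sum_{\mathcal N}c_{\mathcal N}\prod_{S\in\mathcal N}\theta(S)=0
\qquad\text{for all } (n_s)\in\mathbb Z^E,
\label{eq:cones}
\end{equation}
over families $\mathcal N$ of nonempty subsets of~$E$ that are totally
ordered by inclusion.

Take $\mathcal N$ maximal among the families with $c_{\mathcal N}\neq0$.
Number $E$ as $\{1,\dots,m\}$ so that $\mathcal N$ consists of initial
segments $[j]=\{1,\dots,j\}$, with $j$ in some set~$J$. Choose distinct
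powers of two $\lambda_1,\dots,\lambda_m$, increasing along~$J$, and
larger off~$J$ than anywhere on~$J$. Define the $n_s$ by
$n_{[j]}=\sigma_j\lambda_j$, where $\sigma_j=\pm1$ for $j\in J$ and
$\sigma_j=1$ otherwise. For a nonempty set~$S$ with indicator
function~$1_S$,
$$
n_S=\sum_{j=1}^m\bigl(1_S(j)-1_S(j+1)\bigr)\sigma_j\lambda_j,
$$
and the sign of this sum is that of its term of largest absolute value.
So $\theta(S)$ depends on at most one of the signs. If it depends
on~$\sigma_j$, then $\max S=j$, and $S$ is a union of some of the
intervals into which $J$ cuts~$[j]$, each of which ends at a point
of~$J$.

Multiply \eqref{eq:cones} by $\prod_{j\in J}\sigma_j$ and sum over the
signs. A family $\mathcal N'$ survives only if, for each $j\in J$, it has
a member $S_j$ with $\theta(S_j)$ depending on~$\sigma_j$. These members
are nested, so $S_j$ contains $S_i$, and hence~$i$, for all $i<j$
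in~$J$. Therefore $S_j=[j]$ and $\mathcal N'\supseteq\mathcal N$. By
maximality only $\mathcal N$ is left, and we obtain $c_{\mathcal N}=0$,
a contradiction.
\end{proof}

Let $\D$ be the Lie algebra of those derivations of~$U$ that annihilate
every~$x_i$ and preserve both $U_+$ and $\C\oplus U_-$. They may be
pictured as infinitesimal changes of the finite constants in the
subtractions. Lemma~\ref{lm:basis} lets us write some down. Define
$$
\partial_i\bigl(aI(a_1,\dots,a_n)\bigr)=
\begin{cases}
aI(a_1,\dots,a_{n-1}) & \text{if $n\geq1$ and $a_n=x_i$},\\
0 & \text{otherwise}.
\end{cases}
$$
In the expansion of $I(w)I(w')$, the last letter of each word is that
of~$w$, or that of~$w'$, or their product. A product is never~$x_i$, so
$\partial_i$ obeys the Leibniz rule. It preserves $\C\oplus U_-$, which
is the span of the~$I(w)$. Finally, $U_+$ is spanned by $1$ and the
differences $aI(w)-I(a,w)$ with $a\neq1$, and $\partial_i$ sends each
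difference to another one or to a constant. Hence $\partial_i\in\D$.

\section{The reasons for the lower bounds}

\subsection{Every schedule comes from a chain}

We now finish the proof of Theorem~\ref{th:main}. The argument is
modelled on the Galois theory of integration by
quadratures~\cite{Kolchin}, with $\D$ in the role of the Galois group.
The analogous problem of minimal depth for nested sums has been treated
algorithmically by Schneider~\cite{Schneider}.

Let $\partial\in\D$. Since $\partial\vf=0$ and $\vf_+=\vf\vf_-$, we may
define
$$
\rho(\partial):=\vf_-^{-1}\,\partial\vf_-=\vf_+^{-1}\,\partial\vf_+.
$$
The entries of this matrix lie in $(\C\oplus U_-)\cap U_+=\C$. By
Proposition~\ref{pr:recipe}, $\vf_-=e^X$ with $X\in\g\ox U$, so
$\rho(\partial)=\sum_{n\geq0}(-\ad X)^n\partial X/(n+1)!$ lies in
$\g\ox U$. Thus $\rho(\partial)\in\g$. From
$\partial\partial'\vf_-=\vf_-\rho(\partial)\rho(\partial')$ we see that
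$\rho\colon\D\to\g$ is a homomorphism of Lie algebras.

It is onto. Indeed, $\partial_i$ lowers the degree in the $x$'s by one,
and $\vf_-=1-\sum K[x_i]Y_i+O(x^2)$. The constant term of
$\partial_i\vf_-=\vf_-\rho(\partial_i)$ therefore reads
$\rho(\partial_i)=-Y_i$.

Take a schedule as in~(ii). Let $\D_k$ be the Lie subalgebra of~$\D$
that annihilates~$A_k$, so that $\D_0=\D$. If $\partial\in\D_{k-1}$ and
$u\in A_{k-1}$, then
$$
\partial K[u]=-\partial K_+[u]\in(\C\oplus U_-)\cap U_+=\C.
$$
Evaluation on the elements adjoined in round~$k$ is thus a linear map
$\D_{k-1}\to\C^{m_k}$, with kernel~$\D_k$. It vanishes on commutators,
because derivations annihilate constants. Hence the subalgebras
$\g_k=\rho(\D_k)$ form a chain of type $(m_1,\dots,m_d)$. For
$\partial\in\D_d$ and $w\in W$ we have
$0=\partial(\vf_-w)=\vf_-\rho(\partial)w$. So $\g_dW=0$, which is~(iii).

If only $C(\Ga)$ is known to lie in~$A_d$, we get
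$\bra\emptyset\vf_-\rho(\partial)\ket\Ga=0$. The entries of the first row
of~$\vf_-$ are linearly independent over~$\C$: one is~$1$, and the
others begin with the pole parts of distinct independent amplitudes.
Again $\rho(\partial)\ket\Ga=0$. \qed

\subsection{Three free generators in the $\phi^4_4$ model}

For Theorem~\ref{th:phi4} it remains to show that $\g^{(k)}\neq0$ when
$k\geq1$ and $L\geq3\cdot2^{k-1}$. Call $P_1=\Ga_{12}$, $P_2=\Ga_{10}$
and $P_3=\Ga_7$ the \textit{pieces}, and put
$$
T_1=[Z_3,Z_2],\qquad T_2=T_1+\tfrac12[Z_4,Z_2],\qquad
T_3=[Z_2,Z_\Sigma].
$$
These elements of $\g^{(1)}$ are combinations of the $Z_\gamma$ with
three loops. By \eqref{eq:actions}, the coefficient of $Z_{P_j}$
in~$T_i$ is $\bra\emptyset T_i\ket{P_j}=\delta_{ij}$.

\begin{lemma}
\label{lm:graphs}
There are tadpole-free 1PI four-point graphs $\Ga(j_1\dots j_m)$ with
$3m$ loops, indexed by the nonempty words in $1,2,3$, with the following
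property. The graph $\Ga(j_1\dots j_m)$ has exactly one 1PI subgraph
with three loops and two or four legs. It is a copy of $P_{j_m}$, and
its cograph is $\Ga(j_1\dots j_{m-1})$, or $\emptyset$ if $m=1$.
\end{lemma}

Granting this, for $3m\leq L$ we find
$$
\bra\emptyset T_{i_1}\cdots T_{i_m}\ket{\Ga(j_1\dots j_m)}
=\delta_{i_1j_1}\cdots\delta_{i_mj_m}.
$$
So no nonzero homogeneous noncommutative polynomial of degree~$m$
vanishes at $T_1,T_2,T_3$. In a free associative algebra, three linearly
independent homogeneous elements of the same degree have nine independent
products, and so three independent commutators. Starting from the three
generators and taking commutators $k-1$ times, we get nonzero polynomials
of degree $m=2^{k-1}$. Their values at $T_1,T_2,T_3$ are nonzero elements
of~$\g^{(k)}$, as required.

\begin{proof}[Proof of Lemma~\ref{lm:graphs}]
In $\Ga_{10}$ and $\Ga_{12}$ mark the vertex~$3$ and the two
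lines~$(34)$. In $\Ga_7$ mark the vertex~$1$ and the lines $(12)$
and~$(13)$. By inspection, each piece has these properties.
\begin{enumerate}
\item[(P1)] It has no cut vertex, and no two multiple lines meet. A
multiple line at the marked vertex is the marked pair. No multiple line
joins two neighbours of the marked vertex.
\item[(P2)] Three vertices span at most four lines, and at most three if
two of them carry legs.
\item[(P3)] If an end of a multiple line carries a leg, then the line is
double and each of its ends carries exactly one leg.
\end{enumerate}

Start with $\Ga(j)=P_j$. Given a graph~$\Ga$ of the family, let $\gamma$
be the piece inserted last and $p$ its marked vertex. Form the next
graph~$\Ga'$ by replacing $p$ with the new piece~$\nu$, in such a way
that \textit{the two marked lines of~$\gamma$ end on different vertices
of~$\nu$}.

No line joins a vertex to itself. Nor does $\Ga'$ have a cut vertex.
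Removing a vertex outside~$\nu$ leaves it connected, because the same
holds for~$\Ga$. On removing a vertex of~$\nu$, the rest of~$\nu$ stays
connected, and a marked line joins it to the connected graph $\Ga-p$.
So all our graphs are 1PI and tadpole-free.

Call a 1PI subgraph \textit{critical} if it has three loops and two or
four legs; it then has three vertices and five lines, or four vertices
and six lines. We prove by induction that:
\begin{enumerate}
\item[(a)] the last piece is the only critical subgraph;
\item[(b)] no multiple line leaves the last piece;
\item[(c)] no multiple line joins two neighbours of its marked vertex.
\end{enumerate}
For a single piece these follow from (P1) and~(P2). Assume them
for~$\Ga$. By (b) and~(P1), the only possible multiple line at~$p$ is the
marked pair. Hence in~$\Ga'$,
\begin{enumerate}
\item[($*$)] a vertex outside $\nu$ sends at most two lines to~$\nu$,
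and if it sends two, they end on different vertices.
\end{enumerate}
This gives (b) for~$\Ga'$. Two neighbours of the new marked vertex joined
by a multiple line would then lie both inside~$\nu$, against~(P1), or
both outside, against (c) for~$\Ga$. So (c) holds too.

For (a), let $\kappa$ be a critical subgraph of~$\Ga'$, with $n$ vertices
in~$\nu$. If $n=4$, then $\kappa=\nu$. We rule out the other cases.

If $n\leq1$, shrinking $\nu$ maps $\kappa$ isomorphically onto a critical
subgraph of~$\Ga$, which must be~$\gamma$. Then $\kappa$ contains both
marked lines of~$\gamma$, and so two vertices of~$\nu$, which is absurd.

If $n=3$, then by (P2) $\kappa$ has a fourth vertex. Since $\kappa$ is
1PI, ($*$) shows that this vertex sends exactly two lines to the other
three, with different ends. Those three then span four lines, and two of
them carry legs of~$\nu$, against~(P2).

If $n=2$, let $e$ be the number of lines of~$\kappa$ between its two
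vertices in~$\nu$. Suppose first that $e\leq1$. By ($*$), $\kappa$ has two
vertices $q,q'$ outside~$\nu$, and then $p,q,q'$ span at least five lines
in~$\Ga$. Choose five. Each vertex meets at most four of them, so every
pair of vertices is joined. They form a critical subgraph with three
vertices, against~(a).

Suppose finally that $e\geq2$. By (P3), $e=2$ and each of the two
vertices carries one leg of~$\nu$. Both legs are lines of~$\kappa$, since
$\kappa$ is 1PI. The remaining lines must form a double line between two
outside vertices $q,q'$. If the two legs end at $q$ and~$q'$, this
contradicts~(c). If both end at~$q$, then $pq$ and $qq'$ are double lines
of~$\Ga$. By (b) they both lie in~$\gamma$, against~(P1).
\end{proof}

\section{Conclusion}

The $L$-fold nesting in the matrix formulas of~\cite{EGGV} is far from
necessary. For arbitrary amplitudes, the possible schedules of
subtractions are exactly those given by chains of subalgebras with
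abelian quotients. This fixes the least depth and the least number of
subtractions for any truncation and for any single graph. Locality lowers
the depth to two, so the unbounded growth found in
Theorem~\ref{th:phi4} is the price of a formula that does not use it.

These statements concern polynomial formulas in the amplitudes and~$K$;
they do not measure running time. In particular, the schedule of
Theorem~\ref{th:local} may have a very large first round. We have not
determined how small that round can be made, that is, the analogue of
Theorem~\ref{th:main} for local rules.

\end{document}
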